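\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{bm,cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\DoF}{DoF}
\DeclareMathOperator{\SINR}{SINR}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\E}{\mathrm{E}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\Fro}{\mathrm{F}}
\newcommand{\Op}{O_{\mathrm{p}}}
\newcommand{\Ht}{\tilde{\mathbf{H}}}
\newcommand{\hv}{\tilde{\bm{h}}}
\newcommand{\M}{\mathbf{M}}

\begin{document}
\title{Degrees of Freedom of Zero Forcing With Distributed CSI: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns the network MIMO channel in which $K$ transmitters (TXs) serve $K$ users, each TX computing its part of a Zero Forcing (ZF) precoder from its own quantized channel state information (CSI). A theorem of de Kerret and Gesbert states that the number of Degrees of Freedom (DoFs) of \emph{every} user then equals the smallest CSI scaling coefficient in the network. We give a short, self-contained proof in the original model with random vector quantization. The channel is held fixed, and the leaked interference is bounded from below by a \emph{polynomial} in the quantization errors of a single TX. A union bound and one derivative of the matrix inverse show that this polynomial is rarely small. No distortion formula, random matrix estimate or isotropy argument is needed, and zero or equal scaling coefficients require no separate treatment. The proof also gives the order of the signal-to-interference-plus-noise ratio for each generic channel matrix, so that the theorem extends beyond Rayleigh fading.
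\end{abstract}

\section{Introduction}

Transmitters (TXs) which all hold the data of a set of receivers (RXs) can cancel interference by precoding jointly \cite{Gesbert2010}. How well they do so depends on their channel state information (CSI). When all the antennas use one common quantized estimate, Jindal \cite{Jindal2006} determined the number of Degrees of Freedom (DoFs) of Zero Forcing (ZF) from the growth of the number of feedback bits with the Signal-to-Noise Ratio (SNR).

Distant TXs will in general hold different estimates. De Kerret and Gesbert studied this \emph{distributed CSI (DCSI)-MIMO channel} for two users in \cite{dKG2011} and for $K$ users in \cite{dKG2012}. Their central result \cite[Theorem~4]{dKG2012}\footnote{Numbered statements and appendices of \cite{dKG2012} are quoted from its arXiv version.} is that, with conventional ZF, the least accurate of the $K^2$ channel estimates sets the number of DoFs of all the users.

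This result has since been applied to backhaul delays \cite{Yi2012} and serves as the baseline for more robust schemes \cite{Bazco}. Sufficient amounts of feedback for distributed ZF have been studied with regard to the rate loss \cite{dKHG2013} and, under Gaussian estimation errors, to the generalized DoFs \cite{dKG2014}. The harder half of the theorem, however, is the upper bound on the DoFs, for which one must show that the errors of the TXs do not cancel at any RX. We know of no proof of both halves for $K$ users other than the argument of \cite{dKG2012}, which estimates expected logarithms at every step. We therefore ask: \emph{how little must one know about the quantization error in order to prove the theorem?}

It turns out to be enough that the rescaled error is bounded in probability and has a bounded density. Our contributions are the following.
\begin{itemize}
\item We prove the theorem of \cite{dKG2012}, for all $K\geq 2$ and all CSI scaling coefficients, from two lemmas of a few lines each. The main step is to keep only the \emph{phase} of one precoding coefficient, which removes the normalization of the beamformer and leaves a polynomial.
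\item The same proof gives the order of the Signal-to-Interference-plus-Noise Ratio (SINR) for each channel matrix outside an explicit set of measure zero.
\end{itemize}

Several ingredients are borrowed. Comparing each local beamformer with the perfect CSI beamformer, and singling out the TX with the worst estimate, are both done in \cite{dKG2012}. The tail estimate in Lemma~\ref{lemma_RVQ} is the usual computation for random codebooks (cf.~\cite{Jindal2006}), and our DoF lower bound is an instance of the delta method \cite{vdV1998}. Lemma~\ref{lemma_poly} is a weak, qualitative form of the anti-concentration of polynomials, for which see Carbery and Wright \cite{CW2001}. Bounded densities are also the basis of the DoF converse of Davoodi and Jafar \cite{DJ2014}. No result of these works is assumed in the proof.

\emph{Notations:} The entries of vectors and matrices are written $\{\bm{a}\}_j$ and $\{\M\}_{jk}$, the $k$-th canonical basis vector is $\bm{e}_k$, and $\adj(\M)$ is the adjugate, equal to $\det(\M)\M^{-1}$ for invertible $\M$. For a real polynomial $p$, $\norm{p}$ is the largest absolute value of its coefficients. A family of random vectors $X$ is \emph{tight} if $\Pr\{\norm{X}>t\}\to0$ as $t\to\infty$, uniformly over the family. For quantities indexed by the power $P\geq2$, $X=\Op(a)$ means that $X/a$ is tight.

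\section{System Model}

We work in the model of \cite{dKG2012}.

\subsection{Multicell MIMO}

There are $K\geq2$ TXs and $K$ RXs, all with one antenna. The channel matrix $\mathbf{H}\triangleq[\bm{h}_1,\ldots,\bm{h}_K]^{\He}$ has i.i.d.\ standard complex Gaussian entries. The unit-power symbol of user~$k$ is sent along the beamformer $\sqrt{P/K}\,\bm{u}_k$, and the noise has unit variance. Let $\hv_i$ be the unit-norm complex multiple of $\bm{h}_i$ whose first entry is positive, and let $\Ht\triangleq[\hv_1,\ldots,\hv_K]^{\He}$. Then
\begin{equation}
\SINR_i=\frac{|\hv_i^{\He}\bm{u}_i|^2}{\sigma_i^2+\sum_{k\neq i}|\hv_i^{\He}\bm{u}_k|^2},
\qquad \sigma_i^2\triangleq\frac{K}{P\norm{\bm{h}_i}^2}.
\label{eq:SINR}
\end{equation}
With the expectation taken over the channel and the codebooks described below, we set
\begin{equation}
\DoF_i\triangleq\lim_{P\to\infty}\frac{\E[\log_2(1+\SINR_i)]}{\log_2P}.
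\label{eq:DoF}
\end{equation}

\subsection{Distributed CSI}

\subsubsection{Random Vector Quantization}
Put $d\triangleq2K-2$. The vectors $\hv_i$ lie on the unit sphere $\mathcal{S}$ of $\mathbb{R}\times\mathbb{C}^{K-1}\cong\mathbb{R}^{d+1}$. TX~$j$ knows only the estimates
\begin{equation}
\hv_i^{(j)}\triangleq\argmin_{\bm{w}\in\mathcal{W}_i^{(j)}}\norm{\bm{w}-\hv_i},\qquad i=1,\ldots,K,
\label{eq:RVQ}
\end{equation}
which form the matrix $\Ht^{(j)}\triangleq[\hv_1^{(j)},\ldots,\hv_K^{(j)}]^{\He}$. The codebook $\mathcal{W}_i^{(j)}$ consists of $2^{B_i^{(j)}}$ independent isotropic unit vectors of $\mathbb{C}^K$, each rotated in phase to make its first entry positive. The codebooks are independent of one another and of $\mathbf{H}$.

The same rotation turns a standard Gaussian vector into a vector $\bm{v}\in\mathbb{R}\times\mathbb{C}^{K-1}$ with density proportional to $\max(v_1,0)e^{-\norm{\bm{v}}^2}$. A codeword thus has a density proportional to $\max(w_1,0)$ on $\mathcal{S}$. We use only that this density is bounded, and is bounded away from zero near each $\hv_i$.

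\subsubsection{CSI Scaling Coefficients}
The numbers of bits depend on $P$, in such a way that the limits
\begin{equation}
\alpha_i^{(j)}\triangleq\lim_{P\to\infty}\frac{B_i^{(j)}}{(K-1)\log_2P}
\label{eq:alpha}
\end{equation}
exist. As in \cite{dKG2012}, we take them in $[0,1]$. For larger values, our proof gives the same result with $\min(\alpha_i^{(j)},1)$ in place of $\alpha_i^{(j)}$.

\subsection{Distributed Precoding}

In conventional ZF, TX~$j$ forms its beamformer for user~$k$ by projecting $\hv_k^{(j)}$ onto the orthogonal complement of its $K-1$ other estimates and normalizing. The outcome is the unit vector orthogonal to those estimates whose inner product with $\hv_k^{(j)}$ is positive. As $\Ht^{(j)}$ is almost surely invertible, this vector is $\bm{f}_k(\Ht^{(j)})$, where
\begin{equation}
\bm{f}_k(\M)\triangleq\frac{\M^{-1}\bm{e}_k}{\norm{\M^{-1}\bm{e}_k}}.
\label{eq:f}
\end{equation}
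Each TX drives only its own antenna, so the beamformer actually applied has the entries
\begin{equation}
\{\bm{u}_k\}_j=\{\bm{f}_k(\Ht^{(j)})\}_j,\qquad j=1,\ldots,K.
\label{eq:u}
\end{equation}
In particular $\norm{\bm{u}_k}^2\leq K$, and \eqref{eq:SINR} gives
\begin{equation}
\SINR_i\leq\min\left(P\norm{\bm{h}_i}^2,\;\frac{K}{|\hv_i^{\He}\bm{u}_k|^2}\right)\qquad\text{for any }k\neq i.
\label{eq:trivial}
\end{equation}

\section{Review of the Original Proof}\label{se:review}

For comparison, we outline the argument in the appendices of \cite{dKG2012}, which has three stages. First, the expected logarithm of the quantization error is bounded from both sides. This relies on the Grassmannian quantization results of \cite{Dai2008}, on a comparison with an ideal codebook and on the evaluation of an alternating binomial sum. Second, these bounds are transferred to the beamformers by expanding the channel inverse inside an expected logarithm, with integrability taken from the results of \cite{Edelman1989} on the smallest eigenvalue. Third, they are transferred to the interference by appealing to isotropy of the error directions. The computation is written out for positive and pairwise distinct $\alpha_i^{(j)}$, the other cases being addressed in remarks.

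We instead fix the channel, argue in probability, and take an expectation only in the last step. Constants may then depend on the channel in any way, and their integrability never has to be checked.

\section{Zero Forcing in the DCSI-MIMO Channel With $K$ Users}

\subsection{Conventional Zero Forcing}

We call $\mathbf{H}$ \emph{generic} if it is invertible and neither $\mathbf{H}$ nor $\mathbf{H}^{-1}$ has a zero entry. Almost every matrix is generic, because the entries, the cofactors and the determinant are nonzero polynomials. If $\mathbf{H}$ is generic then so is $\Ht$, whose rows are nonzero multiples of those of $\mathbf{H}$.

\begin{theorem}\label{thm_main}
With conventional ZF, every RX~$i$ achieves
\begin{equation}
\DoF_i=\min_{m,j}\alpha_m^{(j)},\qquad\text{so that}\qquad\sum_{i=1}^K\DoF_i=K\min_{m,j}\alpha_m^{(j)}.
\label{eq:main}
\end{equation}
Moreover, for each fixed generic $\mathbf{H}$, with the probability taken over the codebooks,
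\begin{equation}
\log_2(1+\SINR_i)=\min\left(\log_2P,\;\min_{m,j}\frac{B_m^{(j)}}{K-1}\right)+\Op(1).
\label{eq:pointwise}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:proof}, which uses only the two lemmas of Appendix~\ref{app:lemmas}.
\end{IEEEproof}

Formula \eqref{eq:main} is Theorem~4 of \cite{dKG2012} and, for $K=2$, Theorem~2 of that paper. The estimate \eqref{eq:pointwise} is the route by which we reach it.

\subsection{Discussion of the Results}

The reason why one poor estimate harms all the users can be read from the identity
\begin{equation}
\frac{\partial\{\M^{-1}\}_{jk}}{\partial\{\M\}_{m\ell}}=-\{\M^{-1}\}_{jm}\{\M^{-1}\}_{\ell k},
\label{eq:derivative}
\end{equation}
obtained by differentiating $\M\M^{-1}=\mathbf{I}$. At a generic matrix the right-hand side never vanishes. An error of TX~$j$ on any row~$m$ therefore moves the phase of its coefficient for every stream~$k$, and dividing by a positive norm cannot undo this. Nor can the other TXs compensate for it, because, given the channel, their estimates are independent of this error. That independence is what is missing when the TXs share one estimate as in \cite{Jindal2006}.

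The law of $\mathbf{H}$ enters only in the last step of the proof. Hence \eqref{eq:main} holds for any fading law, not depending on $P$, under which $\mathbf{H}$ is almost surely generic and $\E[\log_2(1+\norm{\mathbf{H}}_{\Fro}^2)]<\infty$. Examples are Rician fading and correlated Rayleigh fading with a nonsingular covariance, or a single deterministic generic channel.

\section{Conclusion}

We have derived the number of DoFs of conventional ZF with distributed CSI from two properties of the rescaled quantization error. Its tightness gives the lower bound, and the boundedness of its density then gives the upper bound. The argument is short partly because it does not track constants. It determines the slope of the ergodic rate, but a bound on the rate offset would require quantitative versions of the same steps.

\appendices
\section{Two Results on Quantization Errors}\label{app:lemmas}

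The estimates lie on a sphere, whereas we want a density on a vector space. We therefore give each estimate an artificial random length, which ZF will ignore.

\begin{lemma}\label{lemma_RVQ}
Fix $\hv\in\mathcal{S}$ with positive first entry. Let $\hat{\bm{h}}$ be the nearest to $\hv$ of $L\geq1$ independent codewords, let $\rho\triangleq L^{-1/d}$, and let $\tau$ be uniform on $[0,1]$ and independent of the codewords. Define $\bm{\xi}\in\mathbb{R}^{d+1}$ by
\begin{equation}
(1+\rho\tau)\hat{\bm{h}}=\hv+\rho\,\bm{\xi}.
\end{equation}
As $L$ varies, the vectors $\bm{\xi}$ are tight and their densities are uniformly bounded.
\end{lemma}
\begin{IEEEproof}
The codeword density is bounded away from zero near $\hv$. So there is $c>0$ such that, for all $s\in(0,2]$, a codeword lies within distance $s$ of $\hv$ with probability at least $cs^d$. Hence
\begin{equation}
\Pr\{\norm{\bm{\xi}}>t+1\}\leq\Pr\{\norm{\hat{\bm{h}}-\hv}>t\rho\}\leq(1-ct^d/L)^L\leq e^{-ct^d}
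\end{equation}
for $0<t\rho\leq2$, while the probability is zero for $t\rho>2$. This proves tightness.

Let $C$ bound the codeword density. Since $\hat{\bm{h}}$ can belong to a set only if some codeword does, the union bound shows that $\hat{\bm{h}}$ has a density at most $CL$ on $\mathcal{S}$. The independent length $1+\rho\tau$ has density $1/\rho$ and is at least~$1$. By polar coordinates, $(1+\rho\tau)\hat{\bm{h}}$ has a density at most $CL/\rho$ on $\mathbb{R}^{d+1}$. The density of $\bm{\xi}$ is thus at most $\rho^{d+1}CL/\rho=C$.
\end{IEEEproof}

\emph{Remark:} The appendix of \cite{dKG2012} computes with a variant of \eqref{eq:RVQ}, in which the codewords are uniform on $\mathcal{S}$ and are selected by chordal distance, with an extra bit for the sign. This amounts to choosing the nearest of the $2L$ vectors $\pm\bm{w}$. The proof above applies with $2C$ in place of $C$, so Theorem~\ref{thm_main} covers this variant as well.

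\begin{lemma}\label{lemma_poly}
Consider a tight family of random vectors $\bm{\xi}\in\mathbb{R}^N$ with densities at most $C$, and fix an integer $D$. There is a function $\varphi$, with $\varphi(\delta)\to0$ as $\delta\to0$, such that
\begin{equation}
\Pr\{|p(\bm{\xi})|\leq\delta\norm{p}\}\leq\varphi(\delta)
\end{equation}
for every $\bm{\xi}$ in the family and every nonzero real polynomial $p$ of degree at most $D$.
\end{lemma}
\begin{IEEEproof}
Otherwise there are $\eta>0$, $\delta_n\to0$, members $\bm{\xi}_n$ of the family and polynomials $p_n$ of degree at most $D$ with $\norm{p_n}=1$ and $\Pr\{|p_n(\bm{\xi}_n)|\leq\delta_n\}\geq2\eta$. Choose $t$ such that $\Pr\{\norm{\bm{\xi}_n}>t\}\leq\eta$ for all $n$. Then
\begin{equation}
\eta\leq C\vol\{\bm{x}:\norm{\bm{x}}\leq t,\ |p_n(\bm{x})|\leq\delta_n\}.
\label{eq:volume}
\end{equation}
Along a subsequence, $p_n$ converges to a polynomial $p$ with $\norm{p}=1$. The indicator function of the set in \eqref{eq:volume} then tends to zero wherever $p(\bm{x})\neq0$, which is almost everywhere. By dominated convergence the volume tends to zero, contradicting \eqref{eq:volume}.
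\end{IEEEproof}

\section{Proof of Theorem~\ref{thm_main}}\label{app:proof}

Fix a RX~$i$ and a generic $\mathbf{H}$. The positive constants $c_0,c_1,c_2$ below may depend on $\mathbf{H}$ but not on $P$. Put
\begin{equation}
\rho_m^{(j)}\triangleq2^{-B_m^{(j)}/d},\qquad\rho\triangleq\max_{m,j}\rho_m^{(j)}\leq1,\qquad\Gamma\triangleq\min(P,\rho^{-2})\geq1.
\end{equation}
The minimum in \eqref{eq:pointwise} equals $\log_2\Gamma$. So \eqref{eq:pointwise} amounts to the two estimates $1/(1+\SINR_i)=\Op(1/\Gamma)$ and $1+\SINR_i=\Op(\Gamma)$.

Rescale every estimate as in Lemma~\ref{lemma_RVQ}, using independent variables $\tau$. This turns $\Ht^{(j)}$ into
\begin{equation}
\M^{(j)}=\Ht+\mathbf{D}^{(j)}\bm{\Xi}^{(j)},\qquad\mathbf{D}^{(j)}\triangleq\diag(\rho_1^{(j)},\ldots,\rho_K^{(j)}),
\label{eq:M}
\end{equation}
whose rows have norm at most~$2$. Multiplying a row by a positive number does not change \eqref{eq:f}, so \eqref{eq:u} holds with $\M^{(j)}$ in place of $\Ht^{(j)}$. The matrices $\bm{\Xi}^{(1)},\ldots,\bm{\Xi}^{(K)}$ are independent and have independent rows. Each has a real first column and is viewed as a vector of $\mathbb{R}^{K(d+1)}$. By Lemma~\ref{lemma_RVQ}, these vectors are tight and have uniformly bounded densities as $P$ varies.

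\textbf{DoF Lower Bound:}
The map $\bm{f}_k$ is bounded and is real-differentiable at $\Ht$. Hence $\norm{\bm{f}_k(\M)-\bm{f}_k(\Ht)}\leq c_0\norm{\M-\Ht}_{\Fro}$ for all invertible $\M$, and
\begin{equation}
\varepsilon\triangleq\max_k\norm{\bm{u}_k-\bm{f}_k(\Ht)}\leq c_0\,\rho\sum_{j=1}^K\norm{\bm{\Xi}^{(j)}}_{\Fro}=\Op(\rho).
\end{equation}
For $k\neq i$ we have $\hv_i^{\He}\bm{f}_k(\Ht)=0$, so that $|\hv_i^{\He}\bm{u}_k|\leq\varepsilon$. The constant $g\triangleq\hv_i^{\He}\bm{f}_i(\Ht)$ is positive and, by \eqref{eq:SINR},
\begin{equation}
g^2\leq2|\hv_i^{\He}\bm{u}_i|^2+2\varepsilon^2\leq2(1+\SINR_i)(\sigma_i^2+K\varepsilon^2).
\end{equation}
Therefore $1/(1+\SINR_i)=\Op(P^{-1}+\rho^2)=\Op(1/\Gamma)$.

\textbf{DoF Upper Bound:}
Take any $k\neq i$ and a pair $(m,j)$ with $\rho_m^{(j)}=\rho$. The pair may vary with $P$, but there are finitely many pairs, so the constants can be chosen to serve for all of them. By \eqref{eq:u},
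\begin{equation}
\hv_i^{\He}\bm{u}_k=\{\Ht\}_{ij}\left(\{\bm{f}_k(\M^{(j)})\}_j-z\right),
\label{eq:split}
\end{equation}
where $z\triangleq-\sum_{\ell\neq j}\{\Ht\}_{i\ell}\{\bm{u}_k\}_\ell/\{\Ht\}_{ij}$ involves only the other TXs. Let $\omega\triangleq\bar z/|z|$, or $\omega\triangleq1$ if $z=0$. Then $|\omega|=1$, $\omega z$ is real, and $\omega$ is independent of $\bm{\Xi}^{(j)}$.

Now define
\begin{equation}
q_\omega(\M)\triangleq\Imag\left(\omega\{\adj(\M)\}_{jk}\,\overline{\det\M}\right)=|\det\M|^2\Imag\left(\omega\{\M^{-1}\}_{jk}\right),
\label{eq:q}
\end{equation}
the second form being valid for invertible $\M$. By the first form, $p_\omega(\bm{\Xi})\triangleq q_\omega(\Ht+\mathbf{D}^{(j)}\bm{\Xi})$ is a real polynomial of degree at most $2K-1$ on $\mathbb{R}^{K(d+1)}$. Since $\omega z$ is real,
\begin{equation}
\left|\{\bm{f}_k(\M)\}_j-z\right|\geq\left|\Imag\left(\omega\{\bm{f}_k(\M)\}_j\right)\right|=\frac{|q_\omega(\M)|}{|\det\M|\,\norm{\adj(\M)\bm{e}_k}}.
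\end{equation}
At $\M=\M^{(j)}$ the denominator is bounded above, because the entries of $\M^{(j)}$ are bounded. Together with \eqref{eq:split}, this gives
\begin{equation}
|\hv_i^{\He}\bm{u}_k|\geq c_1|p_\omega(\bm{\Xi}^{(j)})|.
\label{eq:leak}
\end{equation}

We next show that
\begin{equation}
\norm{p_\omega}\geq c_2\,\rho\qquad\text{whenever }|\omega|=1.
\label{eq:coeff}
\end{equation}
Let $a_\omega\triangleq q_\omega(\Ht)$, and let $b_\omega,b'_\omega$ be the derivatives of $q_\omega$ at $\Ht$ with respect to the real and imaginary parts of the entry $(m,2)$. Then $a_\omega$, $\rho b_\omega$ and $\rho b'_\omega$ are coefficients of $p_\omega$. If $a_\omega=0$, the last factor in \eqref{eq:q} vanishes at $\Ht$, so the product rule and \eqref{eq:derivative} give
\begin{equation}
\norm{(b_\omega,b'_\omega)}=|\det\Ht|^2\left|\{\Ht^{-1}\}_{jm}\{\Ht^{-1}\}_{2k}\right|,
\end{equation}
which is positive because $\Ht$ is generic. Thus $\max(|a_\omega|,|b_\omega|,|b'_\omega|)$ is a positive continuous function on the circle $|\omega|=1$, and is at least some $c_2>0$. As $\rho\leq1$, \eqref{eq:coeff} follows.

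We condition on $\omega$, which leaves the law of $\bm{\Xi}^{(j)}$ unchanged, and apply Lemma~\ref{lemma_poly}. By \eqref{eq:leak} and \eqref{eq:coeff}, for all $P$ and all $\delta>0$,
\begin{equation}
\Pr\{|\hv_i^{\He}\bm{u}_k|\leq c_1c_2\,\delta\rho\}\leq\Pr\{|p_\omega(\bm{\Xi}^{(j)})|\leq\delta\norm{p_\omega}\}\leq\varphi(\delta).
\end{equation}
Hence $|\hv_i^{\He}\bm{u}_k|^{-2}=\Op(\rho^{-2})$, and \eqref{eq:trivial} yields $1+\SINR_i=\Op(\Gamma)$. This proves \eqref{eq:pointwise}.

\textbf{Averaging:}
By \eqref{eq:pointwise} and \eqref{eq:alpha}, for almost every $\mathbf{H}$ the ratio $\log_2(1+\SINR_i)/\log_2P$ tends in probability to $\min_{m,j}\alpha_m^{(j)}$. By \eqref{eq:trivial}, for $P\geq2$ this ratio lies between $0$ and the integrable variable $1+\log_2(1+\norm{\bm{h}_i}^2)$. Dominated convergence, first over the codebooks and then over $\mathbf{H}$, shows that the limit \eqref{eq:DoF} exists and is given by \eqref{eq:main}.\hfill$\blacksquare$

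\end{document}
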